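\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\SetDisjointness}{\textsf{SetDisjointness}}
\newcommand{\SetIntersection}{\textsf{SetIntersection}}
\newcommand{\Connectivity}{\textsf{Connectivity}}
\newcommand{\Or}{\textsf{Or}}
\newcommand{\SetD}{\mathsf{SetDisj}}
\newcommand{\SetI}{\mathsf{SetInt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{The Communication Complexity of Multiparty\\ Set Disjointness in Few Rounds}
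\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem in which $k$ players, each holding a subset of $[n]$ and
writing on a shared blackboard, must decide whether some element lies in all $k$
sets. Braverman and Oshman~\cite{BO15} proved that its communication complexity is
$\Theta(n\log k+k)$ when interaction is unrestricted. They later
proved~\cite{BO17} that protocols with $R$ rounds of simultaneous messages need
$\tilde\Omega(nk^{1/R}/R^4)$ bits.

The second bound is tight only up to polylogarithmic factors, and it becomes
trivial once $R$ reaches $\log k/\log\log k$. How much does each round really
save, and how many rounds does it take to reach the optimum?

We determine the tradeoff up to a constant factor for all values of the
parameters. Specifically:
\begin{itemize}
\item For $1\le R\le\log k$, every randomized $R$-round protocol for Set
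Disjointness has expected communication
\[
\Omega\left(n\left(\frac{k}{\log k}\right)^{1/R}
\left(R+\frac{\log k}{R}\right)+k\right).
\]
\item A zero-error protocol in which each player speaks once attains this bound,
and it computes the entire intersection.
\item Consequently, when $n\ge k/\log k$, optimal communication takes
$\Theta(\log k)$ rounds.
\end{itemize}

As an application, we obtain tight bounds for graph connectivity when the edges
are spread, with duplication, over polynomially many players and
$R\ge\log\log k$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Reductions from set disjointness account for many of the known lower bounds in
streaming and distributed computing. With two players, the problem is insensitive
to interaction: sending one of the sets is optimal up to a constant factor. With
many players, interaction helps a great deal. A single player can certify that an
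element is outside the intersection, and rounds allow the players to avoid all
certifying the same element at once. This paper measures that effect. We begin
with the model and the problems.

\begin{description}
\item[The blackboard model.]
There are $k\ge2$ players with private inputs and public coins. In each of $R$
rounds they simultaneously write messages on a board that everyone can read. A
message may depend on the writer's input, the coins, and the messages of earlier
rounds. Given the coins and the earlier rounds, the possible messages of a player
form a prefix-free set. This set may consist of the empty string, in which case
the player is silent. The output is determined by the final board and the coins.
The \emph{cost} of a protocol is the expected number of bits written, maximized
over inputs. Its \emph{strict cost} is the maximum over both inputs and coins.

\item[$\SetDisjointness$ and $\SetIntersection$.]
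Player $i$ receives a set $X_i\subseteq[n]$. In $\SetDisjointness$ the players
decide whether $\bigcap_iX_i=\emptyset$, with no promise on the input. In
$\SetIntersection$ they output $\bigcap_iX_i$. We write $\SetD(n,k,R)$ and
$\SetI(n,k,R)$ for the least cost of an $R$-round protocol that errs with
probability at most $1/3$ on every input.
\end{description}

\paragraph{History.}
The $\Omega(n)$ bound for two players is due to Kalyanasundaram and
Schnitger~\cite{KS92}. Razborov~\cite{Raz92} and Bar-Yossef et al.~\cite{BJKS04}
gave other proofs. When $k$ players communicate over private channels with a
coordinator, Braverman et al.~\cite{BEOPV13} showed that the trivial $O(nk)$
protocol is optimal. The blackboard is much cheaper. Phillips, Verbin, and
Zhang~\cite{PVZ12} proved an $\Omega(n\log k)$ bound for $\SetIntersection$, and
Braverman and Oshman~\cite{BO15} proved that $\SetDisjointness$ has complexity
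$\Theta(n\log k+k)$. Kazemi and Jog~\cite{KJ26} recently related the
single-element version of the latter problem to testing the bias of a coin.

The protocol of~\cite{BO15} has the players speak one after another. Braverman and
Oshman~\cite{BO17} went on to show that some interaction is unavoidable: $R$
rounds require $\tilde\Omega(nk^{1/R}/R^4)$ bits. This is nearly tight, because
sampling announcements at geometrically increasing rates comes within logarithmic
factors of $nk^{1/R}+k$. To our knowledge the remaining gap has not been narrowed
since. The gap matters most where communication is close to optimal. For
$R\ge\log k/\log\log k$ the bound of~\cite{BO17} is no better than $\Omega(n)$,
so it does not exclude an optimal protocol with $O(\log k/\log\log k)$ rounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\textbf{Problem} & \textbf{Communication} & \textbf{Rounds} & \textbf{Notes}\\
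\hline\hline
\SetIntersection & $O(nk)$ & $1$ & trivial\\ \hline
\SetDisjointness & $O(n\log k+k)$ & unrestricted & \cite{BO15}\\ \hline
\SetDisjointness & $\tilde O(nk^{1/R}+k)$ & $R$ & cf.~\cite{BO17}\\ \hline
\SetIntersection & $O(n\Lambda+k)$ & $R$ & \textbf{new}\\ \hline
\multicolumn{4}{l}{\textbf{Lower Bounds}}\\ \hline
\SetDisjointness & $\Omega(n)$ & unrestricted & \cite{KS92}\\ \hline
\SetIntersection & $\Omega(n\log k)$ & unrestricted & \cite{PVZ12}\\ \hline
\SetDisjointness & $\Omega(n\log k+k)$ & unrestricted & \cite{BO15}\\ \hline
\SetDisjointness & $\tilde\Omega(nk^{1/R}/R^4)$ & $R$ & \cite{BO17}\\ \hline
\SetDisjointness & $\Omega(n\Lambda+k)$ & $R$ & \textbf{new}\\ \hline\hline
\end{tabular}
\caption{Bounds for $k$ players on a blackboard. The quantity
$\Lambda=\Lambda(k,R)$ is defined in Theorem~\ref{thm:main}, and $R\le\log k$.}
\label{tab:history}
\end{table}

\subsection{Contributions}

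Our main result closes the gap. Throughout the paper, the constants in $O$,
$\Omega$, and $\Theta$ are absolute unless we say otherwise.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $k\ge2$, and $1\le R\le\log k$, both $\SetD(n,k,R)$ and
$\SetI(n,k,R)$ are $\Theta(n\Lambda+k)$, where
\[
\Lambda=\Lambda(k,R)=\left(\frac{k}{\ln k}\right)^{1/R}
\left(R+\frac{\ln k}{R}\right).
\]
For $R>\log k$, both are $\Theta(n\log k+k)$.
\end{theorem}

For example, two rounds cost $\Theta(n\sqrt{k\log k}+k)$ bits. In the range
$\sqrt{\log k}\le R\le\log k$ the cost is $\Theta(nRk^{1/R}+k)$, which exceeds
$nk^{1/R}/R^4$ by a factor of order $R^5$. Inverting the formula gives the number
of rounds needed for any target cost. The case $b=2$ below says that optimal
communication takes $\Theta(\log k)$ rounds.

\begin{corollary}\label{cor:rounds}
Let $n\ge k/\log k$ and $2\le b\le k$. Then $\Theta(\log k/\log b)$ rounds are
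necessary and sufficient to solve $\SetDisjointness$ with cost $O(bn\log k)$.
\end{corollary}

\begin{proof}
Let $x=(\ln k)/R$ with $R\le\log k$. Then $\Lambda/\ln k$ is at least
$e^{x/2}/x$ and at most $O(e^x)$. So $\Lambda=O(b\log k)$ forces $x=O(\log b)$.
Conversely, $R=\min\{\lceil\ln k/\ln b\rceil,\lfloor\log k\rfloor\}$ gives
$\Lambda=O(b\log k)$.
\end{proof}

The lower bound is the main part of the work. Like~\cite{BO15,BO17}, it reduces
the problem to the information cost of a single element, using the direct sum
method of~\cite{CSWY01,BJKS04}. The new part is a martingale analysis of the
single-element problem that loses only a constant factor over all $R$ rounds
together.

We give two protocols. The first never errs and has cost $O(n\Lambda+k)$. The
second has strict cost $O(n\Lambda+k^2\log k)$, so Theorem~\ref{thm:main} also
holds for strict cost when $n\ge k^2$. The analysis of the first protocol applies
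to any monotone measure of progress, and we use it again for graph connectivity.

\paragraph{Organization.}
Section~\ref{sect:prelim} fixes notation and collects the known facts that we use.
Section~\ref{sect:lb} proves the lower bound in Theorem~\ref{thm:main}, and
Section~\ref{sect:ub} proves the upper bound. Section~\ref{sect:conn} treats
connectivity, and Section~\ref{sect:conclusion} lists some open problems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notational Conventions}

We write $[n]=\{1,\ldots,n\}$, and $\log$ and $\ln$ for the binary and natural
logarithms. The Lebesgue measure of a set $B$ of reals is $|B|$. We abbreviate
\[
K=\ln k,\qquad \rho=(k/K)^{1/R},\qquad \ell=\ln\rho=\frac{K-\ln K}{R},
\]
so that $\Lambda=\rho(R+K/R)$. Since $\ln K\le K/2$, we have $\ell\ge K/(2R)$.
Hence $\Lambda\ge Re^{K/(2R)}\ge\max\{R,K/2\}$.

\subsection{Information Theory}

Entropy $\mathrm H$, mutual information $\I$, and relative entropy $\KL$ are
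measured in nats. For $x,y\in(0,1)$, $\KL(x\|y)$ is the relative entropy between
Bernoulli distributions with these means. The following facts are
standard~\cite{CT06}.

\begin{fact}\label{fact:info}
\leavevmode
\begin{enumerate}
\item $\I(Z;\Pi)$ is the expected relative entropy of the law of $Z$ given $\Pi$
from the law of $Z$. It does not increase if $\Pi$ is replaced by a function of
$\Pi$. Relative entropy is additive over product distributions.
\item If $Z^1,\ldots,Z^n$ are independent given $D$, then
$\sum_c\I(Z^c;\Pi\mid D)\le\mathrm H(\Pi\mid D)$.
\item A random string from a prefix-free set of binary strings has entropy at most
its expected length.
\end{enumerate}
\end{fact}

\subsection{Communication Complexity}

The \emph{transcript} $\Pi$ of a protocol is the list of all messages, ordered by
round and then by player. Once the coins are fixed, the possible transcripts form
a prefix-free set. Running a constant number of copies of a protocol in parallel
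reduces the error to any positive constant without adding rounds. We use the
following result.

\begin{fact}[Braverman and Oshman~\cite{BO15}]\label{fact:BO}
Every randomized blackboard protocol for $\SetDisjointness$ with error at most
$1/3$, regardless of its number of rounds, has cost $\Omega(n\log k+k)$.
\end{fact}

The model of~\cite{BO15} has one speaker at a time. A protocol in our model can be
serialized at no cost, and then cut off at a constant times its expected length,
so Fact~\ref{fact:BO} applies to it.

\section{Lower Bounds on $\Or$ and $\SetDisjointness$}\label{sect:lb}

Let $z_i=1$ if player $i$ lacks a given element. The element is outside the
intersection exactly when the OR of $z_1,\ldots,z_k$ is $1$. We first prove a
lower bound for this one-bit problem.

An $R$-round \emph{$\Or$ protocol} consists of a finite alphabet $\Sigma$, an
output function $\out:(\Sigma^k)^R\to\{0,1\}$, and a distribution
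$\kappa_i(\cdot\mid h,b)$ on $\Sigma$ for each player $i$, each history $h$ of
fewer than $R$ rounds, and each bit $b$. On input $z\in\{0,1\}^k$ and after
history $h$, the players draw their next messages independently from the
distributions $\kappa_i(\cdot\mid h,z_i)$. Let $P_z$ be the law of the transcript
$\Pi$. Let $P$ be its law on the all-zero input, and let $\bar P$ be the average
of $P_z$ over the $k$ inputs with a single $1$. Put
\[
\err=P(\out=1)+\bar P(\out=0).
\]

For $t>0$, the distribution $\mu_t$ of \emph{scale} $t$ is defined as follows.
Pick $J\in[k]$ uniformly and set $Z_J=1$. Let every other $Z_i$ be $1$
independently with probability $e^{-t}$. Define
\[
\IC(t)=\I(Z;\Pi\mid J),\qquad\text{where }(J,Z)\sim\mu_t .
\]

\begin{theorem}\label{thm:lb-or}
Suppose $\ell\ge16$. There is a distribution $\nu$ on $[1,K-2]$, depending only on
$k$ and $R$, such that every $R$-round $\Or$ protocol with $\err\le1/20$ satisfies
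$\E_{t\sim\nu}[\IC(t)]=\Omega(\Lambda)$.
\end{theorem}

\begin{theorem}\label{thm:lb-disj}
For $1\le R\le\log k$, we have $\SetD(n,k,R)=\Omega(n\Lambda+k)$.
\end{theorem}

\subsection{Structure of the Proof}

A natural $\Or$ protocol polls a growing set of players until it sees a $1$.
Suppose it has polled $e^{\theta_r}$ players by the end of round $r$. It must be
able to find a lone $1$, so $\theta_R\approx K$. If the scale $t$ lies between
$\theta_{r-1}$ and $\theta_r$, then with constant probability nothing is found
before round $r$. In that round about $e^{\theta_r-t}$ players announce a $1$ at
once, and each of them reveals $t$ nats. With only $R$ rounds, some of the
intervals $[\theta_{r-1},\theta_r)$ are long, and the scales near their left ends
are expensive.

We show that every protocol behaves in this way. We run it on the all-zero input
and define a quantity $V_r(t)$, which measures the evidence against scale $t$ that
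the first $r$ rounds are expected to produce. The \emph{threshold} $\theta_r$ is
the scale at which $V_r$ crosses a small constant $a$. Thresholds are now random,
since they depend on earlier messages. Given $t$, we stop the protocol just before
the evidence against $t$ exceeds $a$. Usually the history up to that point is
about as likely under $\mu_t$ as it is on the all-zero input. When it is, the next
round, say round $r$, reveals $\Omega(t(e^{\theta_r-t}-1))$ nats under $\mu_t$.

The difficulty lies in the word ``usually.'' Only a small fraction of the scales
need be expensive, and the protocol chooses them adaptively. A constant
probability of failure at each scale could therefore remove all of them. A union
bound over rounds would require $a=O(1/R)$ and lose a factor of $R$. Instead we
keep $a$ constant and integrate the failure probability over $t$. The evidence
decays exponentially beyond each threshold, so the scales at which the argument
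fails have expected total length $O(aR)$. Finally, we design $\nu$ to withstand
the deletion of an arbitrary set of scales of length $R/2$.

\subsection{A Lower Bound on $\Or$}

We measure evidence with the function
\[
\psi(u)=|u|-\ln(1+|u|),
\]
which is quadratic near zero and linear far from it. The first two lemmas are
analytic. The upper bound in Lemma~\ref{lem:psi}(2) is of the type studied by von
Bahr and Esseen~\cite{BE65}.

\begin{lemma}\label{lem:psi}
\leavevmode
\begin{enumerate}
\item The function $\psi$ is even and convex, and $\psi(\alpha u)\ge\alpha\psi(u)$
for $\alpha\ge1$.
\item If $x$ is real and $D$ is a finitely supported random variable with mean
zero, then
\[
\tfrac14\E\psi(D)\;\le\;\E\psi(x+D)\;\le\;\psi(x)+2\E\psi(D).
\]
\item For $u>-1$, $\psi(u)\le u-\ln(1+u)$. For $u\ge-1/2$,
$u-\ln(1+u)\le3\psi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $\psi'(u)=u/(1+|u|)$ is odd and increasing, and it is concave on
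$[0,\infty)$. Together with $\psi(0)=0$, this gives part~1.

Concavity gives $\psi'(2u)\le2\psi'(u)$ for $u\ge0$, and so
$\psi(2u)\le4\psi(u)$. By convexity, $\psi(y-x)\le2\psi(y)+2\psi(x)$. Take
$y=x+D$, and note that $\psi(x)\le\E\psi(x+D)$ by Jensen's inequality. This proves
the lower bound in part~2. For the upper bound, we have
$|\psi'(x+s)-\psi'(x)|\le2\psi'(|s|)$. Indeed, if $x$ and $x+s$ have the same
sign, this follows from the subadditivity of $\psi'$ on $[0,\infty)$. Otherwise
$|x|$ and $|x+s|$ are both at most $|s|$. Integrating gives
$\psi(x+D)\le\psi(x)+\psi'(x)D+2\psi(D)$, and we take expectations.

The two functions in part~3 agree for $u\ge0$. For $-1<u<0$ the ratio of their
derivatives is $(1+|u|)/(1-|u|)$. This is at least $1$, and it is at most $3$ when
$u\ge-1/2$.
\end{proof}

The next lemma converts evidence into information. It supplies the factor $t$.

\begin{lemma}\label{lem:g}
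Let $t>0$ and $q=e^{-t}$. For $u>-q$ define
\[
g(u)=(1+u)\,\KL\Big(\frac{q+u}{1+u}\,\Big\|\,q\Big)
=(q+u)\ln(1+u/q)-(1+u)\ln(1+u).
\]
Then $g(u)\ge t\psi(u)$.
\end{lemma}

\begin{proof}
Put $x=u/(1+u)$, so that $g'(u)=\ln(1-x+x/q)$. This is a concave function of $x$
with values $0$ at $x=0$ and $t$ at $x=1$. It is therefore at least $tx$ when
$u\ge0$ and at most $tx$ when $u<0$. Since $x$ is the derivative of $u-\ln(1+u)$
and $g(0)=0$, we get $g(u)\ge t(u-\ln(1+u))$. Now apply Lemma~\ref{lem:psi}(3).
\end{proof}

We turn to Theorem~\ref{thm:lb-or}. Its hypothesis $\ell\ge16$ implies
$K\ge R\ell\ge16R$. Mix each $\kappa_i(\cdot\mid h,b)$ with the uniform
distribution on $\Sigma$, giving the latter weight $\delta$. As $\delta\to0$, the
error and each $\IC(t)$ converge to their original values, and $\IC(t)\le k$
throughout. By bounded convergence, it suffices to prove the theorem for protocols
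in which every message has positive probability and $\err\le1/10$. Fix such a
protocol. For the rest of this subsection, \emph{probabilities and expectations
over transcripts are taken under $P$} unless stated otherwise.

Let $\F_r$ be the $\sigma$-field of the first $r$ rounds. Let $h_s$ be the history
after $s$ rounds, and let $m_{i,s}$ be the message of player $i$ in round $s$.
Define
\[
L_{i,r}=\prod_{s=1}^r
\frac{\kappa_i(m_{i,s}\mid h_{s-1},1)}{\kappa_i(m_{i,s}\mid h_{s-1},0)} .
\]
Thus $L_{i,0}=1$, and for every input $z$,
\begin{equation}\label{eqn:rect}
P_z(h_r)=P(h_r)\prod_{i:\,z_i=1}L_{i,r}.
\end{equation}
Messages within a round are simultaneous. Hence, given $\F_{r-1}$, the variables
$L_{1,r},\ldots,L_{k,r}$ are \emph{independent}, and $L_{i,r}$ has mean
$L_{i,r-1}$.

For a scale $t\ge0$, put
\begin{align*}
u_{i,r}&=e^{-t}(L_{i,r}-1), & M_r&=\sum_i u_{i,r},\\
v_r(t)&=\sum_i\E\big[\psi(u_{i,r}-u_{i,r-1})\bigm|\F_{r-1}\big], &
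V_r(t)&=\sum_{s=1}^r v_s(t).
\end{align*}
The process $V_r$ is a variant of the Hellinger process of two
measures~\cite{JS03}. It is a function of the first $r-1$ rounds only. It is
nondecreasing in $r$ and continuous in $t$. By Lemma~\ref{lem:psi}(1),
\begin{equation}\label{eqn:scaling}
V_r(t')\ge e^{t-t'}V_r(t)\qquad\text{for }0\le t'\le t .
\end{equation}
Fix $a=1/1000$, and define the thresholds and the stopping round by
\[
\theta_r=\min\{t\ge0: V_r(t)\le a\},\qquad
\sigma(t)=\max\{r\le R:\theta_r\le t\}.
\]
We have $0=\theta_0\le\theta_1\le\cdots\le\theta_R<\infty$. Since $\theta_{r+1}$
is $\F_r$-measurable, $\sigma(t)$ is a stopping time. For $t<\theta_R$, let
\[
\gamma(t)=\theta_{\sigma(t)+1}-t
\]
be the distance from $t$ to the next threshold above it. We write $\sigma$ for
$\sigma(t)$ when the scale is clear.

\begin{lemma}\label{lem:thresholds}
The following hold for every transcript.
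\begin{enumerate}
\item $V_{\sigma}(t)\le a$ for all $t\ge0$, and
$\int_0^\infty V_{\sigma(t)}(t)\,dt\le aR$.
\item If $t<\theta_R$, then $v_{\sigma+1}(t)\ge a(e^{\gamma(t)}-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma(t)=0$ then $V_\sigma(t)=0$. If $\sigma(t)=r\ge1$, then $t\ge\theta_r$,
and \eqref{eqn:scaling} gives $V_r(t)\le ae^{\theta_r-t}$. Each $r\in[R]$
therefore contributes at most $a$ to the integral. For part~2, we have
$\theta_{\sigma+1}>t\ge0$, so $V_{\sigma+1}(\theta_{\sigma+1})=a$ by continuity.
Then \eqref{eqn:scaling} gives $V_{\sigma+1}(t)\ge ae^{\gamma(t)}$, and we
subtract $V_\sigma(t)\le a$.
\end{proof}

Next we make precise what it means for the stopped history to be plausible at
scale $t$. Let
\[
Y_r=\psi(M_r)+\sum_i\psi(u_{i,r}).
\]
Call $t$ \emph{good} for a transcript if $Y_{\sigma}\le\psi(1/2)$ at scale $t$,
and \emph{bad} otherwise. Let $B\subseteq[0,\infty)$ be the set of bad scales. We
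note that $0.094<\psi(1/2)<0.095$.

\begin{lemma}\label{lem:bad}
For each $t\ge0$, $P(t\in B)\le43\,\E[V_\sigma(t)]$.
\end{lemma}

\begin{proof}
Given $\F_{r-1}$, the increments $u_{i,r}-u_{i,r-1}$ are independent and have mean
zero. Apply the upper bound of Lemma~\ref{lem:psi}(2) once to each $u_{i,r}$.
Apply it $k$ times to $M_r$, adding one increment at a time. This gives
$\E[Y_r\mid\F_{r-1}]\le Y_{r-1}+4v_r(t)$. So $Y_r-4V_r(t)$ is a supermartingale
that starts at $0$, and optional stopping gives
$\E[Y_\sigma]\le4\E[V_\sigma(t)]$. The lemma follows from Markov's inequality,
since $4/\psi(1/2)<43$.
\end{proof}

Call a transcript \emph{regular} if $\theta_R>K$ and $|B|\le R/2$. The following
lemma is the only place where we use the correctness of the protocol.

\begin{lemma}\label{lem:regular}
The transcript is regular with probability at least $1/2$.
\end{lemma}

\begin{proof}
By Fubini's theorem and Lemmas~\ref{lem:thresholds} and~\ref{lem:bad},
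$\E|B|\le43aR$. Hence $P(|B|>R/2)\le0.086$.

Now take $t=K$, so that $e^{-t}=1/k$. By \eqref{eqn:rect}, the density of $\bar P$
with respect to $P$ is $\frac1k\sum_iL_{i,R}=1+M_R$. If $\theta_R\le K$ and
$K\notin B$, then $\sigma(K)=R$ and $|M_R|\le1/2$, so this density is at least
$1/2$. Therefore
\[
P(\theta_R\le K)\le P(K\in B)+P(\out=1)+2\bar P(\out=0)\le43a+2\,\err\le0.243 .
\]
The two failure probabilities add up to less than $1/2$.
\end{proof}

We now pass from the all-zero input to $\mu_t$.

\begin{lemma}\label{lem:info}
For every $t\in[1,K-2]$,
\[
\IC(t)\ge\frac{a}{28}\,
\E\Big[\one\{t\notin B,\ t<\theta_R\}\cdot t\,(e^{\gamma(t)}-1)\Big].
\]
\end{lemma}

\begin{proof}
Let $q=e^{-t}$ and $\tau=\min\{\sigma+1,R\}$. Let $h_\tau$ be the transcript cut
off after round $\tau$. It is a function of $\Pi$, and so
$\IC(t)\ge\I(Z;h_\tau\mid J)$. Since $\tau$ is a stopping time, \eqref{eqn:rect}
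holds for $h_\tau$. Hence, under $\mu_t$ and given $J=j$, the law of $h_\tau$ has
density
\[
L_{j,\tau}\prod_{l\ne j}(1-q+qL_{l,\tau})=L_{j,\tau}\prod_{l\ne j}(1+u_{l,\tau})
\]
with respect to $P$. Given $J=j$ and $h_\tau$, the bits $Z_i$ with $i\ne j$ are
independent, with means $(q+u_{i,\tau})/(1+u_{i,\tau})$. By
Fact~\ref{fact:info}(1) and the definition of $g$,
\begin{equation}\label{eqn:ic}
\IC(t)\ge\E\bigg[\frac1k\sum_i\sum_{j\ne i}
g(u_{i,\tau})\,L_{j,\tau}\prod_{l\ne i,j}(1+u_{l,\tau})\bigg].
\end{equation}

The integrand is nonnegative, so we may restrict it to the disjoint events
$A_r=\{\sigma=r-1,\ t\notin B\}$ for $r\in[R]$. The event $A_r$ belongs to
$\F_{r-1}$, and on it $\tau=r$. Fix $r$ and a history of $r-1$ rounds in $A_r$.
Abbreviate $L_j=L_{j,r-1}$, $u_j=u_{j,r-1}$, and $M=M_{r-1}$. By conditional
independence, the conditional expectation of the integrand in \eqref{eqn:ic} is
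\begin{equation}\label{eqn:cond}
\sum_i\E[g(u_{i,r})\mid\F_{r-1}]\cdot w_i,\qquad\text{where}\quad
w_i=\prod_l(1+u_l)\cdot\frac1k\sum_{j\ne i}\frac{L_j}{(1+u_i)(1+u_j)} .
\end{equation}
Since $t$ is good, we have $|M|\le1/2$ and $\sum_l\psi(u_l)\le\psi(1/2)$. In
particular, $|u_l|\le1/2$ for all $l$. By Lemma~\ref{lem:psi}(3),
\[
\prod_l(1+u_l)\ge\exp\Big(M-3\sum_l\psi(u_l)\Big)\ge e^{-0.785}>0.45 .
\]
Moreover $1/q\le k/e^2$ and $k\ge e^{16}$, and so
\[
\sum_{j\ne i}L_j=k-1+\frac{M-u_i}{q}\ge k-1-\frac{k}{e^2}\ge\frac{3k}{4}.
\]
Thus $w_i\ge0.45\cdot\frac49\cdot\frac34>\frac17$. Lemma~\ref{lem:g} and the lower
bound of Lemma~\ref{lem:psi}(2) give
\[
\E[g(u_{i,r})\mid\F_{r-1}]\ge t\,\E[\psi(u_{i,r})\mid\F_{r-1}]
\ge\frac t4\,\E[\psi(u_{i,r}-u_{i,r-1})\mid\F_{r-1}].
\]
So the sum in \eqref{eqn:cond} is at least $t\,v_r(t)/28$. Apply
Lemma~\ref{lem:thresholds}(2) and sum over $r$.
\end{proof}

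What remains is a problem about $R$ points on a line, in which protocols play no
further part. Let $\Gamma=e^{-8}\rho K$, and note that $\Gamma\ge2K$. Define
\[
t_0=1,\qquad t_{s+1}=t_s+\ln(\Gamma/t_s).
\]
These are the thresholds of a protocol that advances as fast as it can while
keeping $te^{\gamma(t)}\le\Gamma$. Such a protocol falls short of $K$ by a margin
proportional to $R$.

\begin{lemma}\label{lem:grid}
We have $t_{s+1}-t_s\ge\ell/2$ for $0\le s<R$, and $t_R\le K-5R$.
\end{lemma}

\begin{proof}
We show by induction on $m\le R$ that $1\le t_m\le K-5R$. This holds for $m=0$
because $K\ge16R$. Suppose it holds for all smaller indices. For $s<m$ we then
have $t_{s+1}-t_s\ge\ln(\Gamma/K)=\ell-8\ge\ell/2$. Hence $t_s\ge\max\{1,s\ell/2\}$
for $s\le m$, and
\begin{align*}
t_m&\le1+\ln\Gamma+\sum_{s=1}^{R-1}\ln\frac{2\Gamma}{s\ell}
&&\text{All terms are positive.}\\
&\le1+R\ln\Gamma-(R-1)\ln\frac{R\ell}{2e}
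&&(R-1)!\ge(R/e)^{R-1}.\\
&\le1+R\ln\Gamma-(R-1)\ln\frac{K}{4e}
&&R\ell\ge K/2.\\
&=1+K-8R+(R-1)\ln(4e)
&&R\ln\Gamma=K+(R-1)\ln K-8R.
\end{align*}
The last expression is at most $K-5R$, since $\ln(4e)<3$.
\end{proof}

The two terms of $\Lambda$ come from two different choices of $\nu$.

\begin{lemma}\label{lem:nu}
There is a distribution $\nu$ on $[1,K-2]$ with the following property. For all
$0=\theta_0\le\cdots\le\theta_R$ with $\theta_R>K$, and every measurable $B$ with
$|B|\le R/2$,
\[
\E_{t\sim\nu}\Big[\one\{t\notin B\}\cdot t\,(e^{\gamma(t)}-1)\Big]
=\Omega(\Lambda).
\]
\end{lemma}

\begin{proof}
Call $t\in[1,K-2]$ \emph{expensive} if $te^{\gamma(t)}\ge\Gamma$, and \emph{cheap}
otherwise. An expensive scale has $t(e^{\gamma(t)}-1)\ge\Gamma-K\ge\Gamma/2$. It
therefore suffices to bound from below the probability that $t$ is expensive and
lies outside $B$.

\medskip\noindent\emph{Case 1: $R>\ell/2$.}
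Let $\nu$ be uniform on $[1,K-2]$. Let $S_r$ be $1$ plus the measure of the cheap
scales below $\theta_r$. We claim that $S_r\le t_r$ for all $r$. For $r=0$ both
sides equal $1$. Any cheap $t\in[\theta_{r-1},\theta_r)$ satisfies $t\ge S_{r-1}$,
because all the cheap scales below $\theta_{r-1}$ lie in $[1,t)$. It therefore
satisfies
\[
\theta_r-t<\ln(\Gamma/t)\le\ln(\Gamma/S_{r-1}).
\]
The right side is positive, and so $S_r\le S_{r-1}+\ln(\Gamma/S_{r-1})$. The map
$x\mapsto x+\ln(\Gamma/x)$ is nondecreasing on $[1,\infty)$, so the claim follows
by induction.

By Lemma~\ref{lem:grid}, the expensive scales have measure at least
$(K-3)-(t_R-1)\ge3R$. Those outside $B$ have measure at least $2R$. The
expectation is thus at least $(2R/K)(\Gamma/2)=e^{-8}\rho R$. In this case
$K/R\le2\ell<4R$, and so $\Lambda\le5\rho R$.

\medskip\noindent\emph{Case 2: $R\le\ell/2$.}
Let $\nu$ be the law of $t_s+x$, where $s\in\{0,\ldots,R-1\}$ and $x\in[0,R)$ are
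uniform and independent. By Lemma~\ref{lem:grid}, the windows $[t_s,t_s+R)$ are
disjoint subsets of $[1,K-2]$. Hence, with probability at least $1/2$ over $x$,
none of the $R$ points $t_s+x$ lies in $B$.

Fix such an $x$. The $R$ intervals $(t_s+x,\,t_{s+1}+x]$ are disjoint and lie in
$(0,K)$, so they contain neither $\theta_0$ nor $\theta_R$. There are only $R-1$
other thresholds, so one of these intervals contains no threshold. Its left
endpoint $t=t_s+x$ satisfies $\gamma(t)>\ln(\Gamma/t_s)\ge\ln(\Gamma/t)$, and is
therefore expensive. The expectation is thus at least
$\frac1{2R}\cdot\frac\Gamma2=e^{-8}\rho K/(4R)$. In this case $R\le\ell\le K/R$,
and so $\Lambda\le2\rho K/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-or}]
Take $\nu$ from Lemma~\ref{lem:nu}. Average Lemma~\ref{lem:info} over $t\sim\nu$,
exchange the two expectations, and keep only the regular transcripts. By
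Lemma~\ref{lem:regular} these have probability at least $1/2$. On each of them,
the expectation over $t$ is $\Omega(\Lambda)$ by Lemma~\ref{lem:nu}.
\end{proof}

\subsection{A Lower Bound on $\SetDisjointness$}

The reduction is the conditional direct sum argument of~\cite{BJKS04}. We give it
in full to confirm that it preserves the number of rounds.

\begin{proof}[Proof of Theorem~\ref{thm:lb-disj}]
Fact~\ref{fact:BO} gives the term $k$. If $\ell<16$, then $\rho<e^{16}$ and
$K/R<32$. So $\Lambda=O(\log k)$, and Fact~\ref{fact:BO} gives the entire bound.
Assume from now on that $\ell\ge16$, and take $\nu$ from Theorem~\ref{thm:lb-or}.

Consider an $R$-round protocol with cost $C$ and coins $\omega$. At the price of a
constant factor in $C$, assume that its error is at most $1/200$. View the input
as $n$ columns $Z^1,\ldots,Z^n\in\{0,1\}^k$, where $Z^c_i=1$ if and only if
$c\notin X_i$. Independently for each column $c$, draw a scale $T_c\sim\nu$ and
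then $(J_c,Z^c)\sim\mu_{T_c}$. Let $D_c=(T_c,J_c)$ and $D=(D_1,\ldots,D_n)$. The
columns are independent given $(D,\omega)$, so Fact~\ref{fact:info} gives
\[
\sum_{c=1}^n\I(Z^c;\Pi\mid D,\omega)\le\mathrm H(\Pi\mid D,\omega)\le C .
\]
Fix a column $c$ whose term is at most $C/n$.

Each value of $y=(\omega,(D_{c'})_{c'\ne c})$ defines an $R$-round $\Or$ protocol.
Player $i$ places its input bit in column $c$ and privately samples its own
entries in the other columns. This is possible because all these entries are
independent given $y$. The players then run the original protocol with coins
$\omega$, and output $1$ if it answers ``disjoint.'' Only finitely many messages
can occur. We take $\kappa_i(\cdot\mid h,b)$ to be the law of the next message of
player $i$, conditioned on its private samples being consistent with its messages
in $h$. When that event has probability zero, $\kappa_i(\cdot\mid h,b)$ is
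arbitrary. Write $\err_y$ and $\IC_y$ for the error and information of this
protocol.

Every column other than $c$ contains a $1$, so the sets are disjoint exactly when
column $c$ contains a $1$. Hence
\[
\E_y[\err_y]\le\frac1{100}\qquad\text{and}\qquad
\E_y\,\E_{t\sim\nu}[\IC_y(t)]=\I(Z^c;\Pi\mid D,\omega)\le\frac Cn .
\]
By Markov's inequality, some $y$ satisfies both $\err_y\le3/100$ and
$\E_{t\sim\nu}[\IC_y(t)]\le3C/n$. Theorem~\ref{thm:lb-or} now gives
$C=\Omega(n\Lambda)$.
\end{proof}

\begin{remark}
One could drop the requirement that messages be prefix-free, so that a player may
convey information by staying silent at no charge. A protocol of cost $C$ in that
model can be made prefix-free at cost $2C+kR$. Since $\Lambda\ge R$, the bound
$\Omega(n\Lambda)$ still holds there whenever $n$ is at least a sufficiently large
constant times $k$.
\end{remark}

\section{New Protocols for $\SetIntersection$}\label{sect:ub}

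\begin{theorem}\label{thm:ub}
For $1\le R\le\log k$, there is an $R$-round protocol for $\SetIntersection$ that
never errs and has cost $O(n\Lambda+k)$. Each player speaks in only one round.
\end{theorem}

\begin{theorem}\label{thm:ub-strict}
For $1\le R\le\log k$, there is an $R$-round protocol for $\SetIntersection$ with
error at most $1/3$ and strict cost $O(n\Lambda+k^2\log k)$.
\end{theorem}

Theorem~\ref{thm:main} for $R\le\log k$ follows from Theorems~\ref{thm:lb-disj}
and~\ref{thm:ub}. For larger $R$, combine Fact~\ref{fact:BO} with
Theorem~\ref{thm:ub} for $\lfloor\log k\rfloor$ rounds, where
$\Lambda=O(\log k)$. When $R=1$ the trivial protocol proves both theorems of this
section, since $\Lambda(k,1)\ge k$. We therefore assume $R\ge2$.

\subsection{Overview and Preliminaries}

The players speak in random groups of geometrically increasing size. Each player
reports only what the earlier groups have not already reported. Geometric sampling
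is the natural route to the near-tightness of~\cite{BO17}, and for graphs it is
the idea behind the sampling and filtering algorithms of~\cite{KKT95,LMSV11}.

Two adjustments make it optimal. First, the opening group writes plain bit
vectors, which are cheaper per element than the lists written later, and the group
sizes are balanced accordingly. Second, all group sizes are multiplied by a common
random factor, so that no input can sit at the expensive end of an interval. Random
shifts of this kind are familiar from online algorithms~\cite{CK06}. Here the
range of the shift has to be limited, because a shift also enlarges the first
group. This is the reason for the change of behavior at $R=\sqrt{\log k}$.

The \emph{schedule} has a parameter $\eta\ge e$. Put
$\lambda=\min\{R,\ln\eta\}$. Using public coins, draw $U$ uniformly from
$[0,\lambda]$, and draw $\xi_1,\ldots,\xi_k$ uniformly from $(0,1]$, all
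independently. Let
\[
p_0=0,\qquad p_r=e^U\eta^{r-R}\quad(1\le r<R),\qquad p_R=1 .
\]
Player $i$ speaks in the round $r$ for which $p_{r-1}<\xi_i\le p_r$. Write
$G(p)=\{i:\xi_i\le p\}$. Given a monotone function $f$ on the subsets of $[k]$,
the \emph{gain} of a player $i$ who speaks in round $r$ is
\[
f(G(p_{r-1})\cup\{i\})-f(G(p_{r-1})).
\]

\begin{lemma}\label{lem:schedule}
The expected number of speakers in round $1$ is at most
$k\eta^{1-R}e^R/\lambda$. The expected sum of the gains in rounds $2,\ldots,R$ is
at most $\eta\,(f([k])-f(\emptyset))/\lambda$.
\end{lemma}

\begin{proof}
The first claim holds because $\E[e^U]\le e^\lambda/\lambda\le e^R/\lambda$. For
the second, let $F(p)=\E f(G(p))$. Differentiating the multilinear extension of
$f$ gives
\[
F'(p)=\sum_i\E\big[f(G(p)\cup\{i\})-f(G(p)\setminus\{i\})\big]\ge0 .
\]
Fix $U$ and $r\ge2$. The event that player $i$ speaks in round $r$ is independent
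of $G(p_{r-1})\setminus\{i\}$. So the expected total gain in round $r$ is
$(p_r-p_{r-1})F'(p_{r-1})$, which is at most $\eta\,p_{r-1}F'(p_{r-1})$.

As $U$ varies, $p_{r-1}$ has density $1/(\lambda p)$ on the interval
$[\eta^{r-1-R},e^\lambda\eta^{r-1-R}]$. Since $\lambda\le\ln\eta$, these intervals
lie in $[0,1]$ and overlap at most in their endpoints. The expected sum of the
gains is therefore at most $(\eta/\lambda)\int_0^1F'(p)\,dp$.
\end{proof}

\subsection{An Optimal Zero-Error Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Use the schedule with $\eta=e\rho$. A player who speaks in round $1$ writes its set
as an $n$-bit vector. A player $i$ who speaks in a later round writes the set $Q_i$
of elements that it lacks and that no player of an earlier round lacks. After
round $r$ the board determines $\bigcap_{i\in G(p_r)}X_i$. Hence each $Q_i$ can be
computed in time, and the final board determines the intersection.

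To encode $Q_i$, split $[n]$ into $\lceil n/k\rceil$ blocks of size at most $k$.
For each block, write a $1$ followed by a $\lceil\log k\rceil$-bit offset for every
member of $Q_i$ in the block, and then write a $0$. This code is prefix-free and
has length $\lceil n/k\rceil+|Q_i|(1+\lceil\log k\rceil)$. The first term sums to
at most $n+k$ over all players.

The size of $Q_i$ is the gain of player $i$ for the function
$f(G)=|\bigcup_{j\in G}([n]\setminus X_j)|$. By Lemma~\ref{lem:schedule},
$\E\sum_i|Q_i|\le n\eta/\lambda$. The expected number of speakers in round $1$ is
at most $k\eta(e/\eta)^R/\lambda=\eta K/\lambda$. The total cost is thus
$O(n\eta K/\lambda+n+k)$. Finally, $\ln\eta\ge\ell\ge K/(2R)$, and so
\[
\eta K/\lambda\le e\rho\max\{K/R,\,2R\}=O(\Lambda).\qedhere
\]
\end{proof}

\subsection{A Protocol with Bounded Strict Cost}

Players who write simultaneously cannot tell that their messages are about to
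exceed a common budget, so truncating the previous protocol is not an option.
Instead, we estimate the lengths of all later messages during the first round.

\begin{proof}[Proof of Theorem~\ref{thm:ub-strict}]
Let $Q_i$ be the set that player $i$ would write in the previous protocol, with
$Q_i=\emptyset$ for the speakers of round $1$. Independently of the schedule, use
public coins to sample $s=\lceil8k\ln(10k)\rceil$ elements of $[n]$ with
replacement. In round $1$, every player also writes which of the sampled elements
it holds. This takes $ks=O(k^2\log k)$ bits.

Whether an element lies in $Q_i$ depends only on the schedule and on which players
hold that element. So after round $1$ everyone knows the number $N_i$ of samples
that lie in $Q_i$. Give player $i$ the quota
\[
b_i=2nN_i/s+n/k .
\]
If $|Q_i|\le n/k$, then $|Q_i|\le b_i$. Otherwise $N_i$ has mean greater than
$s/k$, and the Chernoff bound gives
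$\Pr[b_i<|Q_i|]\le e^{-s/(8k)}\le1/(10k)$. Also,
$\E\sum_ib_i\le2n\eta/\lambda+n\le3n\eta/\lambda$.

The players abort before round $1$ if more than $10\eta K/\lambda$ of them are
scheduled for that round. They abort after round $1$ if
$\sum_ib_i>30n\eta/\lambda$. Both conditions are known to everyone, and each has
probability at most $1/10$. Otherwise they follow the previous protocol, except
that player $i$ writes at most $b_i$ elements. The strict cost is
$O(n\eta K/\lambda+k^2\log k)=O(n\Lambda+k^2\log k)$. With probability at least
$7/10$ there is no abort and every quota suffices, and then the output is correct.
\end{proof}

\section{Distributed Graph Connectivity}\label{sect:conn}

In $\Connectivity$, player $i$ holds a set $E_i$ of edges on a common set of
$N\ge2$ vertices. The players must decide whether $\bigcup_iE_i$ is connected. The
same edge may be held by many players.

\begin{theorem}\label{thm:conn}
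Fix $\epsilon>0$, and let $k\ge N^\epsilon$ and $1\le R\le\log k$. The $R$-round
complexity of $\Connectivity$ is
\[
\Omega(N\Lambda+k)\qquad\text{and}\qquad
O_\epsilon\big(Nk^{1/R}(R+(\log k)/R)+k\big).
\]
The two bounds agree up to a constant factor when $R\ge\log\log k$.
\end{theorem}

\begin{proof}
For the lower bound we use the usual reduction to a star (cf.~\cite{WZ13}). Take
$n=N-1$ and the vertex set $\{0\}\cup[n]$. Give player $i$ the edges $\{0,c\}$ for
all $c\notin X_i$. The graph is connected exactly when the sets are disjoint, so
Theorem~\ref{thm:lb-disj} applies.

For the upper bound, if $R=1$ then every player writes a spanning forest of its
own edges. Otherwise use the schedule with $\eta=ek^{1/R}$. In its round, player
$i$ contracts the components formed by the edges already on the board, and writes
a spanning forest of $E_i$ in the contracted graph. After round $r$, the edges on
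the board have the same components as $\bigcup_{i\in G(p_r)}E_i$.

The number of edges that a player writes is its gain for the function $f(G)$
defined as $N$ minus the number of components of $\bigcup_{j\in G}E_j$. By
Lemma~\ref{lem:schedule}, round $1$ has at most $\eta/\lambda$ speakers in
expectation, and each writes fewer than $N$ edges. The later rounds contribute at
most $N\eta/\lambda$ edges in expectation. An edge takes $O(\log N)=O(K/\epsilon)$
bits, and each player uses one more bit to end its message. The bound follows from
$K/\lambda\le K/R+R$. It exceeds the lower bound by a factor of
$O_\epsilon(K^{1/R})$, which is bounded when $R\ge\log\log k$.
\end{proof}

\section{Conclusions and Open Problems}\label{sect:conclusion}

We have determined the randomized complexity of $k$-party $\SetDisjointness$ and
$\SetIntersection$ on a blackboard for every number of rounds, up to a constant
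factor. The proof shows that an arbitrary protocol can do no better than one that
polls growing random groups of players.

Our protocols depend on a random schedule, whereas the sequential protocol
of~\cite{BO15} is deterministic. We do not know how many rounds a deterministic
protocol needs to reach $O(n\log k+k)$ bits, and we expect the answer to be
polynomial in $k$. It would also be interesting to determine the strict cost when
$n$ is much smaller than $k^2$, and to close the gap of $(\log k)^{1/R}$ in
Theorem~\ref{thm:conn} when $R$ is constant.

\begin{thebibliography}{BEO{\textsuperscript{+}}13}

\bibitem[BE65]{BE65}
B.~von Bahr and C.-G. Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables,
$1\le r\le2$.
\emph{Ann. Math. Statist.}, 36(1), 1965.

\bibitem[BEO{\textsuperscript{+}}13]{BEOPV13}
M.~Braverman, F.~Ellen, R.~Oshman, T.~Pitassi, and V.~Vaikuntanathan.
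A tight bound for set disjointness in the message-passing model.
In \emph{FOCS}, 2013.

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem[BO15]{BO15}
M.~Braverman and R.~Oshman.
On information complexity in the broadcast model.
In \emph{PODC}, 2015. See also ECCC TR15-002.

\bibitem[BO17]{BO17}
M.~Braverman and R.~Oshman.
A rounds vs.\ communication tradeoff for multi-party set disjointness.
In \emph{FOCS}, 2017.

\bibitem[CK06]{CK06}
M.~Chrobak and C.~Kenyon-Mathieu.
Competitiveness via doubling.
\emph{SIGACT News}, 37(4), 2006.

\bibitem[CSWY01]{CSWY01}
A.~Chakrabarti, Y.~Shi, A.~Wirth, and A.~Yao.
Informational complexity and the direct sum problem for simultaneous message
complexity.
In \emph{FOCS}, 2001.

\bibitem[CT06]{CT06}
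T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, 2nd edition, 2006.

\bibitem[JS03]{JS03}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}.
Springer, 2nd edition, 2003.

\bibitem[KJ26]{KJ26}
H.~Kazemi and V.~Jog.
Tight information complexity of the coin problem in the broadcast model.
arXiv:2608.02776, 2026.

\bibitem[KKT95]{KKT95}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
\emph{J. ACM}, 42(2), 1995.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM J. Discrete Math.}, 5(4), 1992.

\bibitem[LMSV11]{LMSV11}
S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: a method for solving graph problems in MapReduce.
In \emph{SPAA}, 2011.

\bibitem[PVZ12]{PVZ12}
J.~M. Phillips, E.~Verbin, and Q.~Zhang.
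Lower bounds for number-in-hand multiparty communication complexity, made easy.
In \emph{SODA}, 2012.

\bibitem[Raz92]{Raz92}
A.~A. Razborov.
On the distributional complexity of disjointness.
\emph{Theor. Comput. Sci.}, 106(2), 1992.

\bibitem[WZ13]{WZ13}
D.~P. Woodruff and Q.~Zhang.
When distributed computation is communication expensive.
In \emph{DISC}, 2013.

\end{thebibliography}

\end{document}
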